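\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{A short proof of the asymptotic Euler-Maclaurin formula\\ over lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ispa}[1]{\langle #1 \rangle}
\newcommand{\mb}{\mathbb}
\newcommand{\tr}{\mathfrak{t}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\fcal}{\mathcal{F}}
\newcommand{\scal}{\mathcal{S}}

\newtheorem{maintheo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\maketitle
\setcounter{section}{-1}

\begin{abstract}
The Riemann sums of a smooth function over a lattice polytope have an asymptotic expansion whose coefficients are integrals of normal derivatives over the faces. This formula is due to Tate \cite{T}, and Berline-Vergne \cite{BeV2} gave a second proof. In this paper, a short and self-contained proof is given. It is an induction on the dimension which uses Poisson summation in one variable, partitions of unity and Taylor's formula. No cone is subdivided, and neither the classical nor the local Euler-Maclaurin formula is assumed. The operator attached to a vertex is obtained from the moments of the error left by the other faces. Testing on exponential functions then shows that the operators have rational coefficients and are those of Berline-Vergne.
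\end{abstract}

\section{Introduction}

Let $P \subset \mb{R}^{m}$ be a polytope with vertices in $\mb{Z}^{m}$, and let $\varphi$ be a smooth function on $P$, that is, the restriction of a smooth function on $\mb{R}^{m}$. The subject of this paper is the behavior, for large integers $N$, of
\[
R_{N}(P;\varphi):=\frac{1}{N^{\dim(P)}}\sum_{\gamma \in (NP) \cap \mb{Z}^{m}}\varphi(\gamma/N).
\]
We fix an inner product on $\mb{R}^{m}$ which takes rational values on $\mb{Q}^{m}$, for instance the standard one. We write $\fcal(P)$ for the set of non-empty faces of $P$, and each face carries the Lebesgue measure normalized by the lattice. We shall give a new proof of the following theorem of Tate (\cite{T}, Theorems 1 and 5.1).

\begin{maintheo}
\label{main}
Let $P$ be a lattice polytope in $\mb{R}^{m}$. To each face $f$ and each integer $n \geq \dim(P)-\dim(f)$ one can attach a differential operator $D_{n}(P;f)$ with constant rational coefficients, homogeneous of order $n-\dim(P)+\dim(f)$ and composed of derivatives orthogonal to $f$, so that every smooth function $\varphi$ on $P$ satisfies
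\begin{equation}
\label{AEM}
R_{N}(P;\varphi) \sim \sum_{n \geq 0}N^{-n}
\sum_{\substack{f \in \fcal(P)\\ \dim(f) \geq \dim(P)-n}}\int_{f}D_{n}(P;f)\varphi \qquad (N \to \infty).
\end{equation}
The $D_{n}(P;f)$ are the Berline-Vergne operators. In particular, they depend only on $n$ and on the transverse cone of $P$ along $f$, with its lattice.
\end{maintheo}

Let us recall the earlier work. Guillemin-Sternberg \cite{GS} expanded $R_{N}(P;\varphi)$ by means of a Todd operator acting on integrals over deformations of $P$. Berline-Vergne \cite{BeV1} found an exact formula with normal derivatives, valid when $\varphi$ is a polynomial. Its central point is that a certain recursively defined meromorphic function $\mu$ is analytic. Tate's proof of Theorem \ref{main} begins with an expansion over unimodular cones and brings it into normal form by repeated integration by parts. It reaches general polytopes through unimodular subdivisions, the results of \cite{BeV1} and an inclusion-exclusion over the faces. Le Floch-Pelayo \cite{LP} derived formulas of this type from \cite{GS} in low dimensions. A Fourier-analytic treatment of sums weighted by solid angles, based on a decomposition into simplices, is given in \cite{BCGGM}.

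The closest work to ours, and the simplest earlier proof that we know, is that of Berline-Vergne \cite{BeV2}. It has four steps.
\begin{enumerate}
\item[(a)] A cone is subdivided into unimodular cones, where the classical Euler-Maclaurin formula applies.
\item[(b)] The Fourier transforms of the resulting coefficients are identified with boundary values of rational functions.
\item[(c)] The generating function of the cone is decomposed face by face through a study of its hyperplane singularities. This produces the normal derivatives.
\item[(d)] Polyhedra are reduced to pointed cones by a partition of unity and by averaging along lines.
\end{enumerate}
Our observation is that step (d) can be applied to a pointed cone itself, and that (a), (b) and (c) are then unnecessary.

The idea is as follows. Away from its vertex, a pointed cone is locally a cone containing a line. Summation along that line may be replaced by integration, which lowers the dimension. By induction, the expansion therefore holds for all functions vanishing to high order at the vertex. By Taylor's formula, it remains to treat $x^{\alpha}\chi(x)$, where $\chi$ is a cut-off equal to $1$ near the vertex. The derivative of $x^{\alpha}\chi(x/t)$ with respect to $t$ vanishes near the vertex, so the case already proved shows that the error for this function converges as $t \to \infty$. These limits are the coefficients of the operators at the vertex. Only normal derivatives appear, because the dimension is always lowered by orthogonal projection.

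Several ingredients have precedents. Besides step (d), we take from Berline-Vergne the scheme of defining the vertex term by subtracting the terms of all other faces \cite{BeV1}. Ring-Sch\"urmann \cite{RS} use a scheme of this kind, with lattice tiles and without triangulations, for the case $\varphi=1$. Our treatment of the vertex is a form of the moment asymptotic expansion of Estrada-Kanwal \cite{EK}, and in dimension one the moments are the smoothed sums discussed by Tao \cite{Tao}. The identification of the operators by testing on exponentials follows \cite{T}, Theorem 1.2. No result of these works is used to prove the expansion or the rationality of its coefficients. We do not treat the closed formulas for Delzant polytopes in \cite{T}, or the extension to semi-rational polyhedra in \cite{BeV2}.

The paper is arranged as follows. Section \ref{PRE} contains notation and definitions. Section \ref{CONE}, the core of the proof, establishes the expansion over rational cones. In Section \ref{SYM} we determine the symbols of the operators. Theorem \ref{main} and a uniqueness statement are deduced in Section \ref{RES}.

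\section{Berline-Vergne operators and localization}
\label{PRE}

\subsection{Notation}

By a rational space $(X,\Lambda)$ we mean a finitely generated subgroup $\Lambda$ of $\mb{Q}^{m}$ together with its real span $X$. Thus $\Lambda$ is a lattice in $X$. We identify $X$ with its dual by the fixed inner product $\ispa{\cdot,\cdot}$. A subspace $L \subset X$ is rational if it is spanned by elements of $\Lambda$. Its Lebesgue measure, and that of its translates, is normalized so that $L \cap \Lambda$ has covolume one. Integration over a point is evaluation.

Let $p_{L}$ be the orthogonal projection of $X$ onto $X \cap L^{\perp}$. For rational $L$ it preserves rational points, so $(p_{L}X,p_{L}\Lambda)$ is again a rational space. It is our model for $X/L$.

A rational cone is a cone generated by finitely many elements of $\Lambda$ or, equivalently, defined by finitely many rational linear inequalities. It need not span $X$. It is pointed if it contains no line, which happens exactly when $\{0\}$ is a face.

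For a face $f$ of a rational polyhedron $P$, let $L(f)$ be the subspace parallel to $f$, and put $p_{f}=p_{L(f)}$. Let $C_{P}(f)$ be the cone generated by the differences $y-x$ with $y \in P$, $x \in f$. The transverse cone is the pointed cone
\[
\tr(P,f):=p_{f}(C_{P}(f)) \quad \mbox{in the rational space } (p_{f}X,p_{f}\Lambda).
\]
A constant coefficient operator on a subspace of $X$ is a polynomial in the derivatives $\nabla_{v}$ along that subspace, and so acts on functions on $X$. The symbol of $\nabla_{v}$ is $\ispa{\xi,v}$.

\subsection{The Berline-Vergne operators}

For a pointed rational cone $C$, let $\Omega_{C}$ be the non-empty open set of $\xi \in X$ such that $\ispa{\xi,x}<0$ for all $x \in C \setminus \{0\}$. For $\xi \in \Omega_{C}$, put
\[
S(C)(\xi)=\sum_{\gamma \in C \cap \Lambda}e^{\ispa{\xi,\gamma}},\qquad
I(C)(\xi)=\int_{C}e^{\ispa{\xi,x}}.
\]
In \cite{BeV1}, functions $\mu(C)$ analytic near $0 \in X$ are defined by $\mu(\{0\})=1$ and the recursion
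\begin{equation}
\label{mu}
S(C)(\xi)=\sum_{F \in \fcal(C)}\mu(\tr(C,F))(p_{F}\xi)\,I(F)(\xi).
\end{equation}
Let $\mu^{k}(C)$ be the homogeneous part of degree $k$ of $\mu(C)$. For a lattice polytope $P$, the Berline-Vergne operator of index $n$ at the face $f$ is the operator with symbol $\mu^{k}(\tr(P,f))(p_{f}\xi)$, where $k=n-\dim(P)+\dim(f)$ (\cite{T}, Definition 1.1). These definitions serve only to state and verify the identification in Theorem \ref{main}. Our construction does not use them.

\subsection{A localization property}

Write a rational polyhedron as $P=\{x \in X\,;\,\ell_{j}(x) \geq 0 \mbox{ for all } j\}$, with finitely many affine functions $\ell_{j}$, taken to be linear if $P$ is a cone. Each $u \in X$ has the open neighborhood
\[
U_{u}=\{x \in X\,;\,\ell_{j}(x)\ell_{j}(u)>0 \mbox{ whenever } \ell_{j}(u) \neq 0\}.
\]
If $u \notin P$, then $U_{u}$ is disjoint from $P$. If $P$ is a pointed cone and $u \neq 0$, then $U_{u}$ is an open cone which does not contain $0$.

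\begin{lem}
\label{loc}
Let $u \in P$, let $f$ be the smallest face containing $u$, and put $K=C_{P}(f)$. Then $K \supset L(f)$, and for any $w \in f$ the sets $P$ and $w+K$ coincide in $U_{u}$. The faces $g$ of $P$ which meet $U_{u}$ are those containing $f$. They correspond bijectively to the faces $G$ of $K$, in such a way that
\[
g \cap U_{u}=(w+G) \cap U_{u},\qquad L(g)=L(G),\qquad \tr(P,g)=\tr(K,G).
\]
\end{lem}

\begin{proof}
The set $w+K=u+K$ is defined by the inequalities with $\ell_{j}(u)=0$, and the other inequalities hold strictly on $U_{u}$. A face is obtained by turning some inequalities into equalities. If the face meets $U_{u}$, these must be among those with $\ell_{j}(u)=0$. This gives the correspondence. Finally, $L(g)$ and $C_{P}(g)$ are determined by the shape of $P$ near any relative interior point of $g$, and $U_{u}$ contains such points.
\end{proof}

\section{Asymptotic Euler-Maclaurin formula over rational cones}
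\label{CONE}

Let $\scal^{M}(X)$ be the space of $C^{M}$ functions on $X$ whose derivatives of order at most $M$ decay faster than every power of $|x|$. We put $\varphi_{t}(x)=\varphi(x/t)$. In this section $t$ is real and tends to $+\infty$, and implied constants may depend on everything except $t$.

\begin{theorem}
\label{cone}
To each pointed rational cone $C$ in a rational space $(X,\Lambda)$ one can attach homogeneous constant coefficient operators $\dcal_{k}(C)$ on $X$, of order $k=0,1,2,\ldots$, with the following property. For every rational cone $C$, pointed or not, and every integer $r \geq 1$, there is an $M$ such that
\begin{equation}
\label{exp}
\sum_{\gamma \in C \cap \Lambda}\varphi(\gamma/t)
=\sum_{F \in \fcal(C)}\ \sum_{k<\dim(F)+r}t^{\dim(F)-k}\int_{F}\dcal_{k}(\tr(C,F))\varphi+O(t^{-r})
\end{equation}
for all $\varphi \in \scal^{M}(X)$.
\end{theorem}

We argue by induction on $d=\dim(X)$. For $d=0$ take $\dcal_{0}=1$ and $\dcal_{k}=0$ for $k \geq 1$. From now on, let $d \geq 1$ and assume the theorem in smaller dimensions. We always take $M \geq d+r$.

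The operators $\dcal_{k}(\tr(C,F))$ are already defined for all faces $F \neq \{0\}$. Hence we may form the error
\[
E_{r}(C;\varphi):=\sum_{\gamma \in C \cap \Lambda}\varphi(\gamma)
-\sum_{F \neq \{0\}}\ \sum_{k<\dim(F)+r}\int_{F}\dcal_{k}(\tr(C,F))\varphi .
\]
Replacing $\varphi$ by $\varphi_{t}$ multiplies the term indexed by $(F,k)$ by $t^{\dim(F)-k}$. Thus \eqref{exp} asserts that $E_{r}(C;\varphi_{t})=O(t^{-r})$ if $C$ contains a line, and that
\begin{equation}
\label{goal}
E_{r}(C;\varphi_{t})=\sum_{k<r}t^{-k}(\dcal_{k}(C)\varphi)(0)+O(t^{-r})
\end{equation}
if $C$ is pointed. The same homogeneity shows that, for $\varphi \in C_{0}^{\infty}(X)$,
\begin{equation}
\label{trunc}
E_{r'}(C;\varphi_{t})=E_{r}(C;\varphi_{t})+O(t^{-r}) \qquad (r' \geq r).
\end{equation}

\subsection{Cones containing a line}

\begin{lem}
\label{line}
If $C$ contains a line, then $E_{r}(C;\varphi_{t})=O(t^{-r})$ for all $\varphi \in \scal^{M}(X)$, provided $M$ is large enough in terms of $C$ and $r$.
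\end{lem}

\begin{proof}
Choose a primitive vector $v \in \Lambda$ with $\mb{R}v \subset C$. Let $X',\Lambda',C'$ be the images of $X,\Lambda,C$ under $p=p_{\mb{R}v}$, so that $C=C'+\mb{R}v$. Define $\psi \in \scal^{M}(X')$ by
\[
\psi(y)=\int_{\mb{R}}\varphi(y+sv)\,ds .
\]
Since $M \geq 2$, the Poisson summation formula gives, for $h \in \scal^{M}(\mb{R})$,
\[
\Big|\sum_{n \in \mb{Z}}h(n)-\int_{\mb{R}}h\Big|
\leq \sum_{n \neq 0}|2\pi n|^{-M}\int_{\mb{R}}|h^{(M)}|
\leq \int_{\mb{R}}|h^{(M)}| .
\]
The points of $\Lambda$ above $y \in \Lambda'$ form a progression $y+(a+\mb{Z})v$ with $a \in \mb{R}$. Taking $h(s)=\varphi_{t}(y+(a+s)v)$, we find
\[
\Big|\sum_{\gamma \in \Lambda,\ p\gamma=y}\varphi(\gamma/t)-t\psi(y/t)\Big|
\leq t^{1-M}\int_{\mb{R}}|(\nabla_{v}^{M}\varphi)(y/t+sv)|\,ds
\leq \frac{c\,t^{1-M}}{(1+|y|/t)^{d}},
\]
with $c$ independent of $y$ and $t$. As $\Lambda'$ has rank $d-1$, the sum of the right hand side over $y \in \Lambda'$ is $O(t^{d-M})$. Therefore
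\begin{equation}
\label{avg}
\sum_{\gamma \in C \cap \Lambda}\varphi(\gamma/t)=t\sum_{y \in C' \cap \Lambda'}\psi(y/t)+O(t^{-r}).
\end{equation}

The faces of $C$ are the sets $F=F'+\mb{R}v$ with $F' \in \fcal(C')$. We have $\dim(F)=\dim(F')+1$, and $\tr(C,F)=\tr(C',F')$ as cones in the same rational space. The map $p$ sends $L(F) \cap \Lambda$ onto $L(F') \cap \Lambda'$ with kernel $\mb{Z}v$. So Fubini's theorem gives $\int_{F'}\dcal\psi=\int_{F}\dcal\varphi$ for every constant coefficient operator $\dcal$ on $X'$ of order at most $M$. Inserting into \eqref{avg} the expansion \eqref{exp} for $C'$, $\psi$ and $r+1$, we obtain \eqref{exp} for $C$, $\varphi$ and $r$.
\end{proof}

\subsection{Pointed cones}

For the rest of this section $C$ is pointed. We fix linear coordinates $x_{1},\ldots,x_{d}$ on $X$.

\begin{lem}
\label{flat}
If $M$ is large enough in terms of $C$ and $r$, then $E_{r}(C;\varphi_{t})=O(t^{-r})$ for all $\varphi \in \scal^{M}(X)$ such that $\partial^{\alpha}\varphi(0)=0$ for $|\alpha| \leq M$.
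\end{lem}

\begin{proof}
The open cones $U_{u}$, $u \neq 0$, cover the unit sphere of $X$. Take a finite smooth partition of unity $\{\rho_{i}\}$ on the sphere with $\rho_{i}$ supported in $U_{u_{i}}$. Extend each $\rho_{i}$ to $X \setminus \{0\}$ as a homogeneous function of degree zero. As $x \to 0$, we have
\[
\partial^{\alpha}\rho_{i}=O(|x|^{-|\alpha|}),\qquad \partial^{\alpha}\varphi=o(|x|^{M-|\alpha|})\qquad (|\alpha| \leq M).
\]
By the Leibniz rule, $\partial^{\alpha}(\rho_{i}\varphi)=o(|x|^{M-|\alpha|})$. Hence $\rho_{i}\varphi$, extended by zero at the origin, belongs to $\scal^{M}(X)$, and its derivatives of order at most $M$ vanish outside $U_{u_{i}}$. The same holds for $(\rho_{i}\varphi)_{t}$, because $U_{u_{i}}$ is a cone.

If $u_{i} \notin C$, it follows that $E_{r}(C;(\rho_{i}\varphi)_{t})=0$. If $u_{i} \in C$, Lemma \ref{loc} with $w=0$ gives, term by term,
\[
E_{r}(C;(\rho_{i}\varphi)_{t})=E_{r}(K_{i};(\rho_{i}\varphi)_{t}),
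\]
where $K_{i}$ is a rational cone containing the line $\mb{R}u_{i}$. For large $M$ this is $O(t^{-r})$ by Lemma \ref{line}. Summing over $i$ proves the lemma.
\end{proof}

Fix $\chi \in C_{0}^{\infty}(X)$ equal to $1$ near the origin.

\begin{lem}
\label{mom}
For each multi-index $\alpha$ there is a number $m_{\alpha}$ such that, for all $r \geq 1$,
\[
E_{r}(C;(x^{\alpha}\chi)_{t})=m_{\alpha}t^{-|\alpha|}+O(t^{-r}).
\]
\end{lem}

\begin{proof}
By \eqref{trunc}, we may assume $r>|\alpha|$. Put
\[
a_{r}(t)=E_{r}(C;x^{\alpha}\chi_{t})=t^{|\alpha|}E_{r}(C;(x^{\alpha}\chi)_{t}),\qquad
\eta=-x^{\alpha}\sum_{i}x_{i}\partial_{i}\chi .
\]
Then $\partial_{t}(x^{\alpha}\chi_{t})=t^{|\alpha|-1}\eta_{t}$, and $\eta \in C_{0}^{\infty}(X)$ vanishes near the origin. For bounded $t$ the supports stay in a compact set, so we may differentiate under $E_{r}$. Lemma \ref{flat} yields
\[
a_{r}'(t)=t^{|\alpha|-1}E_{r}(C;\eta_{t})=O(t^{|\alpha|-r-1}).
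\]
This is integrable at infinity. So $a_{r}(t)$ has a limit $m_{\alpha}$, and $a_{r}(t)=m_{\alpha}+O(t^{|\alpha|-r})$. By \eqref{trunc}, the limit is the same for all $r>|\alpha|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Cones containing a line are covered by Lemma \ref{line}. For a pointed cone $C$, define
\begin{equation}
\label{defD}
\dcal_{k}(C):=\sum_{|\alpha|=k}\frac{m_{\alpha}}{\alpha!}\,\partial^{\alpha}.
\end{equation}
Given $r$, take $M$ as in Lemma \ref{flat}, and write $\varphi \in \scal^{M}(X)$ as
\[
\varphi=\sum_{|\alpha| \leq M}\frac{\partial^{\alpha}\varphi(0)}{\alpha!}\,x^{\alpha}\chi+\tilde{\varphi}.
\]
Lemma \ref{mom} applies to each term of the sum, and Lemma \ref{flat} applies to $\tilde{\varphi}$. Together they give \eqref{goal}, which completes the induction.
\end{proof}

Since \eqref{goal} determines the operators $\dcal_{k}(C)$, they do not depend on $\chi$ or on the coordinates.

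\section{Symbols of the operators}
\label{SYM}

The only arithmetic input is the rationality of the generating function of a cone. This is classical (see \cite{BR}, Chapter 3), and we include a direct proof.

\begin{lem}
\label{rat}
Let $C$ be a pointed rational cone and $\xi \in \Omega_{C}$. For small $s>0$ there is a Laurent expansion $S(C)(s\xi)=\sum_{k}S_{k}(C)(\xi)s^{k}$, with finitely many negative powers. Its coefficients are rational if $\xi$ is rational.
\end{lem}

\begin{proof}
Let $v_{1},\ldots,v_{q} \in \Lambda \setminus \{0\}$ generate $C=\{x\,;\,\ell_{j}(x) \geq 0 \mbox{ for all } j\}$. For $J \subset \{1,\ldots,q\}$, put $v_{J}=\sum_{i \in J}v_{i}$. Then
\[
S(C)(s\xi)\prod_{i=1}^{q}(1-e^{s\ispa{\xi,v_{i}}})=\sum_{\gamma \in C \cap \Lambda}c(\gamma)e^{s\ispa{\xi,\gamma}},
\qquad c(\gamma)=\sum_{J}(-1)^{|J|}\,1_{C}(\gamma-v_{J}).
\]
It suffices to show that only finitely many of the integers $c(\gamma)$ are non-zero.

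Choose $B>0$ such that $B\ell_{j}(v_{i}) \geq \ell_{j}(v_{1}+\cdots+v_{q})$ whenever $\ell_{j}(v_{i})>0$. Write $\gamma=\sum_{i}\lambda_{i}v_{i}$ with all $\lambda_{i} \geq 0$, and suppose that $\lambda_{i} \geq B$ for some $i$. If $\ell_{j}(v_{i})>0$, then $\ell_{j}(\gamma-v_{J}) \geq 0$ for every $J$. If $\ell_{j}(v_{i})=0$, then $\ell_{j}(\gamma-v_{J})$ is unchanged when $i$ is added to $J$. So the terms of $c(\gamma)$ cancel in pairs. Thus $c$ vanishes outside the bounded set $\sum_{i}[0,B]v_{i}$.
\end{proof}

\begin{prop}
\label{symb}
For a pointed rational cone $C$, the operator $\dcal_{k}(C)$ has rational coefficients, it involves only derivatives along $L(C)$, and its symbol $\sigma_{k}(C)$ equals $\mu^{k}(C)$.
\end{prop}

\begin{proof}
Let $\xi \in \Omega_{C}$. There is a Schwartz function equal to $e^{\ispa{\xi,x}}$ near $C$: multiply the exponential by a mollified indicator function of the $1$-neighborhood of $C$. Apply Theorem \ref{cone} to this function and compare the coefficients of $t^{-k}$. We obtain
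\begin{equation}
\label{rec}
\sigma_{k}(C)(\xi)=S_{k}(C)(\xi)-\sum_{F \neq \{0\}}\sigma_{k+\dim(F)}(\tr(C,F))(p_{F}\xi)\,I(F)(\xi).
\end{equation}
The three assertions are trivial when $\dim(X)=0$, and each follows from \eqref{rec} by induction on $\dim(X)$.

First, let $\xi$ be rational. By the convergence of Riemann sums, $I(F)(\xi)=\lim_{s \to +0}s^{\dim(F)}S(F)(s\xi)$. This is a Laurent coefficient, so it is rational by Lemma \ref{rat}. The number $S_{k}(C)(\xi)$ and the vectors $p_{F}\xi$ are rational as well. Hence the polynomial $\sigma_{k}(C)$ takes rational values at the rational points of the open set $\Omega_{C}$. By interpolation, it has rational coefficients.

Next, since $\tr(C,F) \subset L(C)$, the right hand side of \eqref{rec} is unchanged when a vector orthogonal to $L(C)$ is added to $\xi$. So $\dcal_{k}(C)$ involves only derivatives along $L(C)$.

Finally, replace $\xi$ by $\xi/t$ in \eqref{mu} and use $I(F)(\xi/t)=t^{\dim(F)}I(F)(\xi)$. Comparing the coefficients of $t^{-k}$ shows that the polynomials $\mu^{k}$ also satisfy \eqref{rec}. Hence $\sigma_{k}(C)=\mu^{k}(C)$.
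\end{proof}

\section{Results and their proofs}
\label{RES}

\subsection{The main theorem and uniqueness}

\begin{proof}[Proof of Theorem \ref{main}]
We work in $(X,\Lambda)=(\mb{R}^{m},\mb{Z}^{m})$ and define
\[
D_{n}(P;f):=\dcal_{n-\dim(P)+\dim(f)}(\tr(P,f)).
\]
This operator is homogeneous of the required order. It is orthogonal to $f$, because it is an operator on $p_{f}X=L(f)^{\perp}$. By Proposition \ref{symb}, it has rational coefficients and is the Berline-Vergne operator. It differentiates only along $L(P)$, so it acts on smooth functions on $P$.

To prove \eqref{AEM}, extend $\varphi$ to a function in $C_{0}^{\infty}(\mb{R}^{m})$. By a partition of unity, we may assume that its support lies in one of the sets $U_{u}$. If $u \notin P$, both sides vanish. Otherwise, let $f$ and $K$ be as in Lemma \ref{loc}, and let $w$ be a vertex of $f$. Since $Nw \in \mb{Z}^{m}$, we have
\[
N^{\dim(P)}R_{N}(P;\varphi)=\sum_{\gamma \in K \cap \mb{Z}^{m}}\varphi(w+\gamma/N).
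\]
Apply Theorem \ref{cone} to the cone $K$ and the function $x \mapsto \varphi(w+x)$, with $t=N$ and arbitrary $r$. By Lemma \ref{loc}, the result is
\[
N^{\dim(P)}R_{N}(P;\varphi) \sim \sum_{g \in \fcal(P)}\ \sum_{k \geq 0}N^{\dim(g)-k}\int_{g}\dcal_{k}(\tr(P,g))\varphi ,
\]
where the faces $g$ not meeting $U_{u}$ contribute zero. Dividing by $N^{\dim(P)}$ and putting $n=\dim(P)-\dim(g)+k$ gives \eqref{AEM}.
\end{proof}

The uniqueness of the operators, known from \cite{T}, Theorem 5.3, and \cite{BeV2}, also follows by localization.

\begin{prop}
For a fixed lattice polytope $P$, the $D_{n}(P;f)$ are the only constant coefficient operators, composed of derivatives orthogonal to $f$, for which \eqref{AEM} holds for all $\varphi \in C_{0}^{\infty}(\mb{R}^{m})$.
\end{prop}

\begin{proof}
Fix $n$, and let $\Delta_{f}$ be the differences between two such families, so that $\sum_{f}\int_{f}\Delta_{f}\varphi=0$ for all $\varphi$. Suppose that $f$ is maximal among the faces with $\Delta_{f} \neq 0$, and let $u$ be a relative interior point of $f$. Take $\varphi(u+y+z)=a(y)b(z)$ for $y \in L(f)$ and $z \in L(f)^{\perp}$, where $a$ and $b$ are supported near $0$ and $\int a=1$. By Lemma \ref{loc} and maximality, only $f$ contributes. So $(\Delta_{f}b)(0)=0$ for all such $b$, a contradiction.
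\end{proof}

\subsection{Computation in one dimension}

For $C=[0,\infty)$ and $\Lambda=\mb{Z}$, the moments of Lemma \ref{mom} are
\[
m_{k}=\lim_{t \to \infty}\Big(\sum_{n \geq 0}n^{k}\chi(n/t)-\int_{0}^{\infty}x^{k}\chi(x/t)\,dx\Big).
\]
By \eqref{defD} and \eqref{rec},
\[
\sum_{k \geq 0}\frac{m_{k}}{k!}\xi^{k}=\frac{1}{1-e^{\xi}}+\frac{1}{\xi}=\frac{1}{2}-\frac{\xi}{12}+\cdots .
\]
Thus $m_{k}=-b_{k+1}/(k+1)$, where $\xi/(e^{\xi}-1)=\sum_{n}b_{n}\xi^{n}/n!$. For $P=[0,1]$, Theorem \ref{main} therefore reads
\[
R_{N}([0,1];\varphi) \sim \int_{0}^{1}\varphi-\sum_{n \geq 1}\frac{b_{n}}{n!}\Big(\varphi^{(n-1)}(0)+(-1)^{n-1}\varphi^{(n-1)}(1)\Big)N^{-n},
\]
and the classical Euler-Maclaurin expansion is recovered as a consequence.

\end{document}
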